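\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\enc}[1]{\overline{#1}}
\newcommand{\wt}[1]{\|#1\|}
\newcommand{\spc}[1]{|#1|_{\mathsf{sp}}}
\newcommand{\dec}[1]{#1{\downarrow}}
\newcommand{\isub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\esub}[2]{[#1{\leftarrow}#2]}
\newcommand{\towh}{\rightarrow_{\mathit{wh}}}
\newcommand{\bigo}[1]{\mathcal{O}(#1)}
\newcommand{\detLam}{\Lambda_{\mathtt{det}}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\nxt}{\mathsf{next}}
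\newcommand{\cons}{\mathsf{cons}}
\newcommand{\caseof}[1]{\mathsf{case}\ #1\ \mathsf{of}\ }
\newcommand{\term}[1]{[\![#1]\!]}

\title{Reasonable Logarithmic Space for the $\lambda$-Calculus, Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Why is the space of the Space KAM a reasonable cost model for the $\lambda$-calculus? Accattoli, Dal Lago, and Vanoni proved that it is, down to logarithmic space, by encoding Turing machines with the help of binary arithmetic and then tracing the abstract machine on the encoding. This paper gives a short, self-contained proof of the same theorem, for the same machine and the same cost, without arithmetic and without traces. We bound each machine state by the term it stands for, with suffixes of the input weighed as pointers, and we move the input head to the left by sending it all the way around the tape. The simulation also becomes faster by a logarithmic factor.
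\end{abstract}

\section{Introduction}

A notion of space is \emph{reasonable}, in the sense of Slot and van Emde Boas \cite{SvEB88}, when it agrees with the space of Turing machines (TMs) up to a constant factor. For the $\lambda$-calculus, the obvious candidate is the size of the largest term met during evaluation. Forster, Kunze, and Roth \cite{FKR20} showed that it works, for weak call-by-value, from linear space upward. It cannot go lower, since the first term already contains the input.

\paragraph{Logarithmic Space and the Space KAM.}
Accattoli, Dal Lago, and Vanoni \cite{ADLV24} reached logarithmic space by measuring the \emph{Space KAM}, a variant of Krivine's machine \cite{Kri07}. It treats the initial term as read-only code, collects garbage eagerly, never stores a mere renaming, and copies environments instead of sharing them. Their main theorem is that the space of this machine is a reasonable cost model.

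The hard half is the simulation of TMs, and their proof of it has two layers. A companion note \cite{ADLV23} defines the encoding. It keeps the position of the input head in a binary counter, so it has to program and verify successor, predecessor, and lookup as recursive $\lambda$-terms. An appendix of \cite{ADLV24} then describes the closures that represent a TM configuration and follows the Space KAM through the encoding, transition by transition.

\paragraph{Contribution.}
We reprove the theorem and replace both layers. The machine and its cost are unchanged, the input is still a Scott string, and the encoding still lies in the fragment where call-by-name and call-by-value agree. No result of \cite{ADLV24,ADLV23} is used. We also prove the easier half, including the two conditions on the inspection of results.

\paragraph{Key Ingredients.}
The proof rests on two observations.
\begin{enumerate}
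\item \emph{The machine need not be run.} Without garbage and without renamings, every stored closure leaves its own mark in the term that the state stands for. The space of a state is therefore bounded by the size of that term, with a suffix of the input counted as one pointer (Lemma~\ref{l:weight}). This holds for every program, and it reduces the space analysis to a look at ordinary $\lambda$-terms.
\item \emph{The input head need not move left.} On a circular tape of $N$ cells, one move to the left is $N-1$ moves to the right, and a second copy of the input can count them. The head position and the counter are then just suffixes of the input. The resulting simulator has three rules, and one $\beta$-calculation verifies its encoding (Lemma~\ref{l:step}).
\end{enumerate}

\paragraph{Related Work: Measuring Terms.}
The closest work after \cite{ADLV24} is by Balabonski \cite{Bal26}. He refines the size of terms by taking their origin into account, and proves that this machine-independent measure is reasonable for weak reduction, logarithmic space included. Our weight is a measure of this kind, and we claim no priority for the idea. His theorem concerns his own measure, whereas for us the weight is a tool for bounding the Space KAM. We know his paper only through its abstract, so the overlap may be larger than we describe. Accattoli, Dal Lago, and Vanoni \cite{ADLV26} also abstract from machine runs, by means of a system of multi types that can account for pointers of different sizes. We need only an upper bound, for which a count of constructors is enough.

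\paragraph{Related Work: Encodings.}
The use of input suffixes as counters comes from Jones's characterization of logarithmic space by read-only programs \cite{Jon99}. Going around a circular tape and splitting a tape into two stacks are folklore. The deterministic fragment, and the use of Scott strings in it, follow Dal Lago and Accattoli \cite{DLA17}. Recursion by self-application and the tracking of sub-terms by underlining are classical \cite{Bar84}. The need to keep pointers into the program short, and the addresses that achieve it, are from \cite{ADLV24}.

\section{The \texorpdfstring{$\lambda$}{lambda}-Calculus and the Space KAM}
\label{sect:kam}

The definitions of this section and of the next one are those of \cite{ADLV24}. Throughout, $\log n$ abbreviates $\lceil\log_2(n+2)\rceil$, so that $\log n\geq 1$.

\paragraph{Terms.}
Terms are given by $t,u::=x\mid\lambda x.t\mid tu$, up to renaming of bound variables. We write $|t|$ for the number of constructors of $t$, $\fv(t)$ for its free variables, $t\isub xu$ for substitution, and $\Id$ for $\lambda x.x$. \emph{Closed Call-by-Name} is the deterministic strategy on closed terms given by
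\[
(\lambda x.t)\,u\,u_1\cdots u_h\ \towh\ t\isub xu\,u_1\cdots u_h .
\]
Its normal forms are the abstractions, and a sequence that reaches one is \emph{complete}. A \emph{value} is a variable or an abstraction. The \emph{deterministic $\lambda$-calculus} $\detLam$ consists of the terms in which every argument is a value. It is stable under $\towh$, and on it call-by-name and call-by-value coincide.

\paragraph{Transitions.}
The machine works on a closed term $t_0$, the \emph{code}, whose binders we take to have distinct names. A \emph{closure} $c=(u,e)$ pairs an occurrence $u$ of a sub-term of the code with an \emph{environment} $e$, which is a list of entries $\esub x{c'}$. A \emph{state} $\sigma=(u,e,\pi)$ consists of the \emph{active} closure $(u,e)$ and a \emph{stack} $\pi$ of closures. All closures of $\sigma$ other than the active one, at any depth of nesting, are called \emph{stored}. Let $e|_t$ be $e$ without the entries for variables outside $\fv(t)$. The run from $t_0$ starts in $(t_0,\epsilon,\epsilon)$ and applies the following transitions until none applies, in which case the state is \emph{final}.
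\[
\begin{array}{lcll}
(t\,x,\ e,\ \pi) & \to_{\mathsf{sea}} & (t,\ e|_t,\ e(x)\cdot\pi)\\[2pt]
(t\,u,\ e,\ \pi) & \to_{\mathsf{sea}} & (t,\ e|_t,\ (u,e|_u)\cdot\pi) & \text{if $u$ is not a variable}\\[2pt]
(\lambda x.t,\ e,\ c\cdot\pi) & \to_{\beta} & (t,\ e,\ \pi) & \text{if }x\notin\fv(t)\\[2pt]
(\lambda x.t,\ e,\ c\cdot\pi) & \to_{\beta} & (t,\ \esub xc\cdot e,\ \pi) & \text{if }x\in\fv(t)\\[2pt]
(x,\ e,\ \pi) & \to_{\mathsf{sub}} & (u,\ e',\ \pi) & \text{if }e(x)=(u,e')
\end{array}
\]

\paragraph{Space.}
Number the constructors of the code from left to right, placing an application between its two sides and an abstraction before its body. The \emph{left address} of a sub-term is the number of its root, in binary. The \emph{own cost} of a closure $(u,e)$ is the total length of the addresses of $u$ and of the binders of the variables listed in $e$. The space $\spc\sigma$ of a state is the sum of the own costs of its closures, active and stored. Nothing is shared, so every copy of a closure is counted. The space of a run is the maximum space of its states.

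The price of the variable names in $e$ is immaterial. We pay for them in Lemma~\ref{l:weight} and do not store them in Proposition~\ref{p:converse}, so both bounds also hold if names are cheaper or free.

\paragraph{Basic Properties.}
The \emph{decoding} $\dec{(u,e)}$ of a closure is $u$ with each variable $x$ listed in $e$ replaced by $\dec{e(x)}$. A state $\sigma=(u,e,c_1\cdots c_h)$ decodes to $\dec\sigma:=\dec{(u,e)}\,\dec{c_1}\cdots\dec{c_h}$. The next two lemmas are standard.

\begin{lem}[Invariants]
\label{l:inv}
Every state of a run satisfies the following.
\begin{enumerate}
\item \emph{No garbage}: in each closure $(u,e)$, the entries of $e$ are for exactly the free variables of $u$, one each, ordered from the innermost binder to the outermost.
\item \emph{No renamings}: the term of each stored closure is the argument of an application of the code, and it is not a variable.
\end{enumerate}
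\end{lem}
\begin{proof}
Both hold initially. For (1), the $\mathsf{sea}$ transitions restrict environments to the free variables, $\beta$ puts the innermost variable in front exactly when it occurs, and $\mathsf{sub}$ activates an existing closure. For (2), only the second $\mathsf{sea}$ transition creates a stored closure, and its term is as required.
\end{proof}

\begin{lem}[Implementation]
\label{l:impl}
Each state of the run from $t_0$ decodes to a term of the $\towh$-sequence from $t_0$. The run is finite if and only if the sequence is, and then the final state decodes to the normal form.
\end{lem}
\begin{proof}
By Lemma~\ref{l:inv}(1), closures decode to closed terms. By inspection, a $\beta$ transition performs one $\towh$ step on the decoding, and the other transitions leave the decoding unchanged. Those others decrease the sum of $|u|$ over the active closure and the closures $(u,e)$ nested in it, so an infinite run has infinitely many $\beta$ transitions. Finally, an active variable always has an entry. A final state thus has the form $(\lambda x.u,e,\epsilon)$, and it decodes to a normal form.
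\end{proof}

\section{Turing Machines and Reasonable Space}

\paragraph{Turing Machines.}
Let $\Sigma:=\{0,1,\Lm,\Rm\}$. On input $i\in\{0,1\}^*$, a TM has a read-only tape containing $\Lm\,i\,\Rm$, whose head starts on $\Lm$ and never leaves the tape. It also has an initially blank work tape, on which it writes $0$, $1$, or the blank. We denote the blank by $\Lm$ too, so that $\Sigma$ serves for both tapes. The set $Q$ of states contains an initial state $q_{\mathit{in}}$ and two final states $q_0$ and $q_1$, which give the answer. For every non-final $q$ and scanned letters $a_1$ (input) and $a_2$ (work), the transition $\delta(q,a_1,a_2)=(q',a,d,m)$ gives the next state, the letter written, and the moves $d,m\in\{-1,0,+1\}$ of the input and work heads. The \emph{time} of a run is its length, and its \emph{space} is the number of work cells visited. A configuration includes the contents of both tapes.

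\paragraph{Reasonable Cost Models.}
A TM evaluating a term may return the result in a compact form, provided that this form can be inspected cheaply. For that purpose, a \emph{tree address} is a binary string read as a path from the root of a term. At an application, $0$ goes left and $1$ goes right. At an abstraction, either bit enters the body. The \emph{constructor at} the address is $@$, $\lambda$, or the de Bruijn index of the variable reached, and it is $\bot$ if the path continues past a variable.

\begin{defi}[Reasonable space cost model]
\label{d:reasonable}
An assignment of a cost to each complete $\towh$-sequence is a \emph{reasonable space cost model} if the following hold.
\begin{enumerate}
\item \emph{From TMs to terms.} TMs, inputs, and answers have encodings $\enc M$, $\enc i$, $\enc b$ as closed terms. If $M$ on $i$ answers $b$ in space $S$, then there is a complete sequence $\enc M\,\enc i\towh^*\enc b$ of cost $\bigo{S+\log|i|}$. The constant may depend on $M$.
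\item \emph{From terms to TMs.} There are an encoding of closed terms as binary strings, a TM $U$, and a decoding $\dec C$ of its final configurations, as follows. If $t\towh^*u$ is complete and has cost $S$, then $U$ on the encoding of $t$ uses space $\bigo{S+\log|t|}$ and halts in a configuration $C$ with $\dec C=u$.
\item \emph{Inspecting results.} For final configurations $C$ and $C'$ of $U$, the equality $\dec C=\dec{C'}$ is decidable in polynomial time. Given $t$, $C$, and a tree address $\alpha$, the constructor of $\dec C$ at $\alpha$ is computable in space $\bigo{\log|t|+\log|C|+\log|\alpha|}$.
\end{enumerate}
The encodings of inputs in (1) and of terms in (2) must be computable in logarithmic space, and hence in polynomial time.
\end{defi}

\section{Weighing Terms Instead of Running the Machine}
\label{sect:weight}

\paragraph{Scott Strings.}
For $a\in\Sigma$, a term $v$, and a string $s\in\Sigma^*$, let
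\[
\cons_a(v):=\lambda z_0z_1z_\Lm z_\Rm z_\varepsilon.\,z_a\,v,
\qquad
\enc\varepsilon:=\lambda z_0z_1z_\Lm z_\Rm z_\varepsilon.\,z_\varepsilon,
\qquad
\enc{as}:=\cons_a(\enc s),
\]
where the $z$'s are not free in $v$. An input $i$ is encoded as the Scott string $\enc w$ of its tape $w:=\Lm\,i\,\Rm$. Printing $\enc w$ takes one pass over $i$ and a counter for the closing parentheses, so it is done in logarithmic space.

In this section the code is $t_0:=P\,\enc w$, for an arbitrary closed term $P$. Constants may depend on $P$, but not on $i$.

\paragraph{Underlining and Weight.}
In the argument $\enc w$ of $t_0$, underline the first $\lambda$ of each sub-term $\enc s$, for $s$ a suffix of $w$ (including $w$ and $\varepsilon$). We call these sub-terms \emph{input suffixes}. Nothing in $P$ is underlined. Underlines are copied by substitution and have no effect on reduction or on the machine, so Section~\ref{sect:kam} applies verbatim to underlined terms. Input suffixes are closed, so substitution never alters them. Hence every underlined abstraction in a reduct or in a decoding is an exact copy of an input suffix.

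The \emph{weight} of a term is defined by
\[
\wt x:=0,\qquad
\wt{tu}:=1+\wt t+\wt u,\qquad
\wt{\lambda x.t}:=1+\wt t,\qquad
\wt{\underline\lambda x.t}:=\log|i|.
\]
Since underlined abstractions are closed, if $x$ has $h$ free occurrences in $u$ then
\begin{equation}
\label{eq:subst}
\wt{u\isub xv}=\wt u+h\wt v .
\end{equation}

\begin{lem}[Space is bounded by weight]
\label{l:weight}
Every state $\sigma$ of the run from $t_0$ satisfies $\spc\sigma=\bigo{\wt{\dec\sigma}+\log|i|}$.
\end{lem}
\begin{proof}
In a closure $(u,e)$ of $\sigma$, each variable listed in $e$ occurs in $u$, by Lemma~\ref{l:inv}(1). So \eqref{eq:subst} gives
\[
\wt{\dec{(u,e)}}\ \geq\ \wt u+\sum_{\esub xc\text{ in }e}\wt{\dec c}.
\]
By induction on the nesting, and summing over the active closure and the stack, we get
\begin{equation}
\label{eq:sum}
\sum_{(u,e)\text{ in }\sigma}\wt u\ \leq\ \wt{\dec\sigma},
\end{equation}
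where the sum ranges over all the closures of $\sigma$, with repetitions.

We now compare own costs with weights. The code has size $\bigo{|w|}$, so addresses have $\bigo{\log|i|}$ bits. Each sub-term of the code has at most $|P|$ free variables. Thus any closure, and in particular the active one, has own cost $\bigo{\log|i|}$. For a stored closure $(u,e)$, Lemma~\ref{l:inv}(2) leaves two cases.
\begin{itemize}
\item \emph{$u$ is an input suffix.} Then the own cost is $\bigo{\log|i|}$ and $\wt u=\log|i|$.
\item \emph{$u$ lies in $P$ and is not a variable.} The constructors of $P$ are numbered first, and they include the binders of the free variables of $u$. Then the own cost is $\bigo1$ and $\wt u\geq1$.
\end{itemize}
In both cases the own cost is $\bigo{\wt u}$, and \eqref{eq:sum} concludes.
\end{proof}

The next lemma shows that it is enough to weigh the terms of a sequence at regular intervals.

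\begin{lem}[Bounded growth]
\label{l:growth}
Let $K:=\max(|P|,6)$. If $t_0\towh^*t\towh t'$, then $\wt{t'}\leq K\wt t$.
\end{lem}
\begin{proof}
The last step replaces a head redex $fv$, where $f$ is an abstraction with variable $x$ and body $u$, by $u\isub xv$. Evaluation substitutes only closed terms and never reduces under a binder, so it does not change the number of occurrences bound by an abstraction. In $t_0$ that number is at most $K$, hence $x$ occurs at most $K$ times in $u$. Moreover $\wt u\leq K\wt f$. This is clear if $f$ is not underlined, and otherwise $\wt u\leq5+\log|i|\leq6\wt f$. By \eqref{eq:subst}, $\wt{u\isub xv}\leq K\wt{fv}$, and the rest of the term is unchanged.
\end{proof}

\section{Encoding and Going around Tapes}
\label{sect:encoding}

Fix a TM $M$. We first restate it as three rules on five registers, and then read the rules as a $\lambda$-term.

\paragraph{Registers.}
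A \emph{word} is a string in $\{0,1,\Lm\}^*\,\Rm$. We write $\hd(s)$ for the first letter of a word $s$ and $\tl(s)$ for the rest. Note that $s=\Rm$ if and only if $\hd(s)=\Rm$. A \emph{register configuration} $(q;k,p,w,l,r)$ consists of a state of $M$ and five words. It represents the following configuration of $M$.
\begin{itemize}
\item The state is $q$ and the input tape is $w$.
\item The word $p$ is a suffix of $w$, and the \emph{clock} $k$ counts pending moves. The input head is $|k|-1$ cells to the right of the first letter of $p$, with the tape regarded as a circle.
\item The word $l$ lists the work cells to the left of the head, nearest first. The word $r$ lists the scanned cell and those to its right. In both, the final $\Rm$ stands for infinitely many blanks.
\end{itemize}
We use three operations on words:
\[
\begin{array}{l|ccc}
 & \tp(s) & \pop(s) & \nxt(s)\\ \hline
s\neq\Rm & \hd(s) & \tl(s) & \tl(s)\\
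s=\Rm & \Lm & \Rm & w
\end{array}
\]
The rules are
\[
\begin{array}{lrcll}
\textsc{Tick} & (q;k,p,w,l,r) &\Rightarrow& (q;\tl(k),\nxt(p),w,l,r) & \text{if }k\neq\Rm,\\[2pt]
\textsc{Step} & (q;\Rm,p,w,l,r) &\Rightarrow& (q';k_d,p,w,l_m,r_m) & \text{if $q$ is not final},\\[2pt]
\textsc{Halt} & (q_b;\Rm,p,w,l,r) &\Rightarrow& b,
\end{array}
\]
where, in \textsc{Step}, $(q',a,d,m):=\delta(q,\hd(p),\tp(r))$ and
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
k_{-1}:=w, & l_{-1}:=\pop(l), & r_{-1}:=\tp(l)\cdot a\cdot\pop(r),\\[2pt]
k_{0}:=\Rm, & l_{0}:=l, & r_{0}:=a\cdot\pop(r),\\[2pt]
k_{+1}:=0\Rm, & l_{+1}:=a\cdot l, & r_{+1}:=\pop(r).
\end{array}
\]
On input $i$ we start from $A_i:=(q_{\mathit{in}};\Rm,w,w,\Rm,\Rm)$, where $w=\Lm\,i\,\Rm$.

\begin{lem}[The rules simulate $M$]
\label{l:rules}
If $M$ diverges on $i$, then the rules apply forever from $A_i$. If $M$ answers $b$ on $i$ in time $T$ and space $S$, then they lead from $A_i$ to $b$ in at most $T|w|+1$ applications, and $|l|+|r|\leq S+2$ throughout.
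\end{lem}
\begin{proof}
$A_i$ represents the initial configuration. A \textsc{Tick} advances $p$ by one cell around the circle and shortens $k$ by one, so it preserves the represented configuration. When $k=\Rm$, the scanned letters are $\hd(p)$ and $\tp(r)$, and a \textsc{Step} performs the transition of $M$. Indeed, $l_m$ and $r_m$ describe the updated work tape, and the input head moves by $d$ because $|k_d|-1\equiv d\pmod{|w|}$. Each \textsc{Step} is followed by exactly $|k_d|-1<|w|$ \textsc{Tick}s, and \textsc{Halt} applies once a final state is reached and the clock has run out. Finally, apart from the two $\Rm$'s, the letters of $l$ and $r$ stand for distinct visited cells.
\end{proof}

\paragraph{Case Analysis.}
For terms $(t_a)_{a\in\Sigma}$, in which $y$ may occur, let
\[
\caseof v(a\,y\mapsto t_a)\ :=\ v\,(\lambda y.t_0)\,(\lambda y.t_1)\,(\lambda y.t_\Lm)\,(\lambda y.t_\Rm)\,\Id .
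\]
The last argument is the branch for the empty string, which is never taken. For a word $s$, five steps select a branch and a sixth passes it the tail:
\begin{equation}
\label{eq:case}
\caseof{\enc s}(a\,y\mapsto t_a)\ \towh^6\ t_{\hd(s)}\isub y{\enc{\tl(s)}}.
\end{equation}

\paragraph{The Encoding.}
Take variables $x_k,x_p,x_w,x_l,x_r$ for the registers, $y_k,y_p,y_l,y_r$ for the tails of $k,p,l,r$, and a list $\vec g=(g_q)_{q\in Q}$. Encode the answers $1$ and $0$ by $\lambda xy.x$ and $\lambda xy.y$, written $\enc b$ for $b=1,0$.

A state $q$ and the first letters $\vec a=(a_k,a_p,a_l,a_r)$ of $k,p,l,r$ determine which rule applies, its next state, and which line of the table defines each use of $\tp$, $\pop$, and $\nxt$. Each new register is then an old register, the tail of one, or a constant word, preceded by at most two known letters. Write it as a value, using the $x$'s for registers, the $y$'s for tails, Scott strings for constants, and $\cons$ for the added letters. If $E_k,\ldots,E_r$ are the five values so obtained and $q'$ is the next state, let
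\[
B_{q,\vec a}:=g_{q'}\,\vec g\,E_k\,E_p\,E_w\,E_l\,E_r .
\]
If the rule is \textsc{Halt} with answer $b$, let $B_{q,\vec a}:=\enc b$ instead. For example, a \textsc{Tick} with $a_p=\Rm$, and a \textsc{Step} with $d=-1$, $m=+1$, and $a_r\neq\Rm$, give respectively
\[
g_q\,\vec g\ y_k\ x_w\ x_w\ x_l\ x_r
\qquad\text{and}\qquad
g_{q'}\,\vec g\ x_w\ x_p\ x_w\ \cons_a(x_l)\ y_r .
\]
Now define, with $\vec G=(G_q)_{q\in Q}$,
\begin{align*}
G_q\ :=\ {}&\lambda\vec g.\,\lambda x_kx_px_wx_lx_r.\ \caseof{x_k}(a_k\,y_k\mapsto\caseof{x_p}(a_p\,y_p\mapsto{}\\
&\qquad\qquad\caseof{x_l}(a_l\,y_l\mapsto\caseof{x_r}(a_r\,y_r\mapsto B_{q,\vec a})))),\\[3pt]
\enc M\ :=\ {}&\lambda x.\ G_{q_{\mathit{in}}}\,\vec G\ \enc\Rm\ x\ x\ \enc\Rm\ \enc\Rm,\\[3pt]
\term{q;k,p,w,l,r}\ :=\ {}&G_q\,\vec G\ \enc k\ \enc p\ \enc w\ \enc l\ \enc r .
\end{align*}
These terms are closed. All their arguments are values, so they belong to $\detLam$. Note that $\enc M\,\enc w\towh\term{A_i}$.

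\begin{lem}[The encoding simulates the rules]
\label{l:step}
Let $D:=|Q|+29$. If $A\Rightarrow A'$ then $\term A\towh^D\term{A'}$, and if $A\Rightarrow b$ then $\term A\towh^D\enc b$.
\end{lem}
\begin{proof}
The first $|Q|+5$ steps substitute $\vec G$ for $\vec g$ and the registers for the $x$'s. Four uses of \eqref{eq:case} take $24$ more steps. They select the term $B_{q,\vec a}$ for the first letters of the registers and substitute the tails for the $y$'s. By the definition of $B_{q,\vec a}$, the result is $\term{A'}$ or $\enc b$.
\end{proof}

\section{The Space of the Space KAM is Reasonable}

\begin{thm}[From TMs to the Space KAM]
\label{t:forward}
Let $M$ be a TM, $i$ an input, and $w=\Lm\,i\,\Rm$. The term $\enc M\,\enc w$ belongs to $\detLam$ and has the following properties, with constants depending only on $M$.
\begin{enumerate}
\item \emph{Termination}: if $M$ answers $b$ on $i$ in time $T$ and space $S$, then $\enc M\,\enc w\towh^n\enc b$ with $n=\bigo{(T+1)(|i|+1)}$.
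\item \emph{Divergence}: if $M$ diverges on $i$, then so does $\enc M\,\enc w$.
\item \emph{Space}: in case (1), the Space KAM run from $\enc M\,\enc w$ has space $\bigo{S+\log|i|}$.
\end{enumerate}
\end{thm}
\begin{proof}
Points (1) and (2) follow from Lemmas~\ref{l:rules} and~\ref{l:step}, with $n\leq1+D(T|w|+1)$.

For (3), underline the input as in Section~\ref{sect:weight}, with $P:=\enc M$. Call \emph{checkpoints} the initial term and the terms $\term A$ reached through Lemma~\ref{l:step}. The initial term has weight $\bigo{\log|i|}$. In the other checkpoints, the part $G_q\,\vec G$ has constant weight, and the registers fall into two groups that never exchange data.
\begin{itemize}
\item \emph{The registers $k,p,w$.} Each is only ever assigned the input, one of these three registers, the tail of one, or a constant $\enc\Rm$ or $\enc{0\Rm}$ of the program. By induction, each holds an input suffix or the encoding of a suffix of $0\Rm$. Its weight is $\bigo{\log|i|}$.
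\item \emph{The registers $l,r$.} They are built only from $l$, $r$, their tails, and the terms $\enc\Rm$ and $\cons_a(\cdot)$ of the program. By induction, they contain no underline. Their total weight is $6(|l|+|r|)+10$, which is at most $6S+22$ by Lemma~\ref{l:rules}.
\end{itemize}
So checkpoints have weight $\bigo{S+\log|i|}$. Every term of the sequence comes at most $D$ steps after a checkpoint. By Lemma~\ref{l:growth}, it obeys the same bound up to the constant factor $K^D$. Every state of the run decodes to one of these terms by Lemma~\ref{l:impl}, and Lemma~\ref{l:weight} concludes.
\end{proof}

The number of steps stated in \cite{ADLV24} is $\Theta((T+1)\,|i|\log|i|)$. Only the upper bound matters for the simulation, and ours is smaller by a logarithmic factor.

\paragraph{The Other Direction.}
Here we follow the outline of \cite{ADLV24} and supply the details.

\begin{prop}[From the Space KAM to TMs]
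\label{p:converse}
There are an encoding of closed terms, computable in logarithmic space, and a TM $U$ with the following property. If the run from $t$ is finite and has space $S$, then $U$ on the encoding of $t$ uses space $\bigo{S+\log|t|}$ and halts with the final state of the run on its work tape.
\end{prop}
\begin{proof}
\emph{Terms.} Write $t$ in fully parenthesized infix notation with binary de Bruijn indices, and code the symbols by bits. The string has length $\bigo{|t|\log|t|}$, and a left address is the rank of a constructor in it. Parentheses can be matched with a counter. So, in space $\bigo{\log|t|}$, one can find the constructor at an address, its children, and the abstractions above it. Counting those abstractions converts between the binder of a variable and its index. Applied to a term written with names, the same procedure computes the encoding in logarithmic space. By trying each abstraction above a sub-term $u$ against each variable occurrence in $u$, one also enumerates $\fv(u)$, from the innermost binder to the outermost, in the same space.

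\emph{States.} Write a closure $(u,\esub{x_1}{c_1}\cdots\esub{x_h}{c_h})$ as the address of $u$ followed by the strings of $c_1,\ldots,c_h$, all inside one pair of brackets. Write a state as its active closure followed by its stack. No names are needed: by Lemma~\ref{l:inv}(1), $x_j$ is the $j$-th variable in the enumeration of $\fv(u)$. Each closure adds two brackets to an address of at least one bit, so the string of $\sigma$ has length $\bigo{\spc\sigma}$.

\emph{Transitions.} The string of the next state consists of at most two new addresses, their brackets, and closures copied from the current string. To find $e(x)$, or to select the entries of $e|_{u'}$ for a child $u'$ of $u$, walk through the entries of $e$ in step with the enumeration of $\fv(u)$. A bracket counter delimits each entry. The machine writes the next state on a second tape and then copies it back, erasing the old one. In the end it erases everything but the final state. This takes a fixed number of work tapes and space $\bigo{S+\log|t|}$. Merging them into one binary work tape, by the textbook use of tracks \cite{HU79}, costs a constant factor.
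\end{proof}

A final configuration $C$ of $U$ contains $t$ and a final state $\sigma$ of the Space KAM. We set $\dec C:=\dec\sigma$.

\paragraph{Inspecting Results.}
In \cite{ADLV24}, constructors are found by a walk with pointers, and equality of results is obtained from \cite{ADL12,CAC19}. The same walk, seen as a graph, gives both.

\begin{prop}[Inspecting results]
\label{p:inspect}
The machine $U$ satisfies Definition~\ref{d:reasonable}(3).
\end{prop}
\begin{proof}
We associate a graph with $C$. A node is a pair $(c,v)$, where $c=(u,e)$ is an occurrence of a closure in $\sigma$, and $v$ is an occurrence of a sub-term of $u$ that is not a free variable of $u$. Its label is the top constructor of $v$, namely $@$, $\lambda$, or a de Bruijn index. Each child $v'$ of $v$ gives the child $(c,v')$, unless $v'$ is a free variable $x$ of $u$. In that case the child is $e(x)$ paired with its own term, which is a node by Lemma~\ref{l:inv}(2). The root is the active closure paired with its term, which is an abstraction.

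Every edge descends in $v$ or in $c$, so the graph is acyclic. Its unfolding from the root is $\dec C$ in de Bruijn notation. Indeed, the stack of $\sigma$ is empty, the edges perform exactly the substitutions of the decoding, and no index needs shifting because the substituted terms are closed.

A node is a position in $C$ together with an address in $t$. Its label and children are computed in space $\bigo{\log|C|+\log|t|}$, as in Proposition~\ref{p:converse}. To find the constructor at $\alpha$, follow $\alpha$ from the root, keeping one node and one position in $\alpha$.

For equality, two nodes have the same unfolding if and only if they have the same label and their corresponding children have the same unfoldings. The graphs of $C$ and $C'$ have at most $|C|^2$ and $|C'|^2$ nodes. This recursion, with its answers tabulated for pairs of nodes, therefore decides $\dec C=\dec{C'}$ in polynomial time.
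\end{proof}

\begin{thm}[Main theorem of \cite{ADLV24}]
Assign to each complete Closed Call-by-Name sequence the space of the Space KAM run from its first term. This is a reasonable space cost model for the $\lambda$-calculus.
\end{thm}
\begin{proof}
The run is finite by Lemma~\ref{l:impl}, so the cost is defined. Condition (1) of Definition~\ref{d:reasonable} is Theorem~\ref{t:forward}. Condition (2) follows from Proposition~\ref{p:converse} and Lemma~\ref{l:impl}, and condition (3) is Proposition~\ref{p:inspect}. The two encodings are computable in logarithmic space by Section~\ref{sect:weight} and Proposition~\ref{p:converse}.
\end{proof}

\section{Conclusions}

The design of the Space KAM enters the simulation of TMs only through Lemma~\ref{l:weight}, where each of its features has one task. Eager garbage collection makes every closure visible in the decoded term. The absence of renamings gives every stored closure a positive weight. Left addresses keep pointers into the program short, and the absence of sharing means that there are no other pointers to pay for. None of this depends on the program, so the lemma can be used to bound the space of other $\lambda$-terms too.

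We have not revisited the further results of \cite{ADLV24}, on time and on call-by-value. The transfer to call-by-value given there uses only that the encoding lies in $\detLam$, which is also true of ours.

\end{document}
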